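\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.07in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cN}{\mathcal N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\lv}{\underline v}
\newcommand{\uv}{\overline v}
\newcommand{\len}{\operatorname{len}}

\title{\bf The speeds of branching random walk on transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

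\begin{document}
\maketitle

\begin{abstract}
We determine how much of the Hammersley--Kingman--Biggins theorem remains true for the maximal displacement $M_n$ of a supercritical branching random walk on an arbitrary transitive graph. The lower and upper limits of $M_n/n$ are deterministic and depend on the offspring distribution only through its mean. We prove that their ratio is at most $3$, and at most $2$ if the graph is unimodular. Both constants are optimal for every value of the mean, the second even among Cayley graphs of finitely presented groups. In particular $M_n$ need not have a speed, which disproves a conjecture of Kaiser, Kl\"otzer and Sava-Huss. More generally, we characterize, up to rescaling and taking limits, the ways in which the lower speed can depend on the logarithm of the mean. The classical formula for the speed always computes the least concave majorant of this function, and the upper speed can be made to approach that majorant.
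\end{abstract}

\section{Introduction}

Let $G$ be a \emph{transitive graph}, by which we always mean an infinite, connected, locally finite graph whose automorphisms act transitively on the vertices. Fix a vertex $o$ and an offspring distribution $\mu$ on $\{0,1,\ldots\}$ with mean $1<\bar\mu<\infty$. \textbf{Branching random walk} on $G$ starts from one particle at $o$. In each generation every particle is replaced by a $\mu$-distributed number of children, and each child moves to a uniformly chosen neighbour of its parent's position, all choices being independent. We write $\Omega_\infty$ for the event of survival. The \textbf{maximal displacement} $M_n$ is the largest distance from $o$ of a particle in generation $n$.

When $G=\Z$, the theorem of Hammersley, Kingman and Biggins \cite{Ham,King,Big76} shows that $M_n/n\to v^*(\log\bar\mu)$ almost surely on $\Omega_\infty$, where
\begin{equation}\label{eq:vstar}
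v^*(h)=\inf_{\theta>0}\frac{h+\Lambda(\theta)}{\theta},\qquad
\Lambda(\theta)=\lim_{n\to\infty}\frac1n\log \bE\, e^{\theta d(o,X_n)},
\end{equation}
and $(X_n)$ is simple random walk. By subadditivity, \eqref{eq:vstar} makes sense on every transitive graph, and $X_n$ always has a speed $\ell=\lim d(o,X_n)/n$. One might therefore expect $M_n$ to have a speed in the same generality. Kaiser, Kl\"otzer and Sava-Huss \cite{KKS} conjectured that on any transitive graph the maximal displacement behaves as it does on the line.

The study of such speeds on groups goes back to Benjamini and Peres \cite{BP}. A speed is known to exist on free products of finite groups, by Kaiser, Kl\"otzer, Kolesko and Sava-Huss \cite{KKKS}, and on Galton--Watson trees, by Berestycki, Gantert, Geldbach and Shi \cite{BGGS}. These proofs rest on large deviation estimates for the underlying walk, which are available under various forms of negative curvature \cite{BMSS,Cor1,Cor2}. For general graphs, Hutchcroft \cite{Hut} proved that a recurrent space-time set remains recurrent when $\bar\mu$ is strictly increased, and used this to compare maximal displacements for different offspring distributions. That comparison does not decide whether $M_n/n$ converges.

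Our first theorem says that the classical formula is always correct up to a universal factor. Recall that every Cayley graph is unimodular; see \cite[Chapter 8]{LP} for background.

\begin{theorem}\label{thm:bounds}
For every transitive graph $G$ there are continuous functions $\lv,\uv:(0,\infty)\to(0,1]$ such that, for every offspring distribution with $1<\bar\mu<\infty$,
\[
\liminf_{n\to\infty}\frac{M_n}{n}=\lv(\log\bar\mu)\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{M_n}{n}=\uv(\log\bar\mu)
\]
almost surely on $\Omega_\infty$. They satisfy $\uv\le v^*\le 3\lv$. If $G$ is unimodular then $v^*\le 2\lv$.
\end{theorem}

In the terminology of \cite{Hut}, the space-time set $\{(y,n):d(o,y)\ge an\}$ is thus recurrent for $a<\uv$ and transient for $a>\uv$. When $\lv<a<\uv$, it is recurrent but is missed by infinitely many generations. Our second theorem shows that this regime exists and can be as wide as Theorem~\ref{thm:bounds} allows.

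\begin{theorem}\label{thm:sharp}
Let $h>0$ and $\eps>0$.
\begin{enumerate}
\item There is a transitive graph with $\uv(h)\ge(3-\eps)\lv(h)$.
\item There is a Cayley graph of a finitely presented group with $\uv(h)\ge(2-\eps)\lv(h)$.
\end{enumerate}
\end{theorem}

In particular, the conjecture above fails even for binary branching on Cayley graphs of finitely presented groups.

\medskip\noindent
\textbf{Dependence on the mean.}
The constant $3$ comes from a description of the speeds as functions of $h=\log\bar\mu$. Call $f:(0,\infty)\to(0,\infty)$ \textbf{admissible} if
\[
f(h)\text{ is nondecreasing}\qquad\text{and}\qquad \frac{f(h)+f(0+)}{h}\text{ is nonincreasing}.
\]
Admissible functions are continuous. We write $\widehat f$ for the least concave majorant of $f$, so that
\begin{equation}\label{eq:hull}
\widehat f(h)=\sup\bigl\{tf(h_1)+(1-t)f(h_2):\ 0<h_1\le h\le h_2,\ t\in[0,1],\ th_1+(1-t)h_2=h\bigr\}.
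\end{equation}

\begin{theorem}\label{thm:structure}
On every transitive graph, $\lv$ and $\uv$ are admissible, $\lv(0+)=\uv(0+)=\ell$, and $v^*$ is the least concave majorant of each of them.
\end{theorem}

The least concave majorant of a continuous function is affine near any point where it exceeds that function. This locates all possible failures of the classical theorem.

\begin{corollary}
On every transitive graph, $M_n/n\to v^*(\log\bar\mu)$ almost surely on $\Omega_\infty$, except possibly when $v^*$ is affine in a neighbourhood of $\log\bar\mu$.
\end{corollary}

Our most general result is a converse to Theorem~\ref{thm:structure}. Up to rescaling and approximation, admissibility is the only constraint on the lower speed, and no admissible lower speed forces the upper speed below its concave majorant.

\begin{theorem}\label{thm:converse}
A function $f:(0,\infty)\to(0,\infty)$ is admissible if and only if there are transitive graphs $G_j$ and constants $K_j,C_j>0$ such that
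\[
K_j\,\lv_{G_j}(C_jh)\to f(h)\qquad\text{for every }h>0.
\]
In this case they can be chosen so that also $K_j\,\uv_{G_j}(C_jh)\to\widehat f(h)$ for every $h>0$. If moreover $f(h)/h$ is nonincreasing, which is automatic when $f(0+)=0$, then the $G_j$ can be taken to be Cayley graphs of finitely presented groups.
\end{theorem}

\noindent
\textbf{About the proofs.}
Consider a branching random walk in $\R^r$. A line of descent may first follow a likely direction, while the population grows, and then turn into an unlikely but faster one. The length of this trajectory can exceed the distance from the origin of every particle. We build a group whose word metric measures roughly the length of the trajectory at some scales, and only the distance to its endpoint at others. The group records the moments of the trajectory up to a large fixed order. These moments are expensive to change at scales of the first kind and almost free to change at scales of the second kind.

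Several ingredients come from earlier work. The first and second moment arguments in Section~\ref{sec:bounds} follow the flow method of Lyons \cite{Lyons}; see Pemantle and Peres \cite{PP} for finer comparisons of offspring distributions with equal means and finite variance. We also use the subadditive variational principle \cite{Kae,CFH}. The gain from travelling in two stages is the mechanism behind anomalous spreading in reducible multitype branching random walk \cite{Big12}. Groups with different geometry at different scales were used to prescribe the behaviour of ordinary random walks by Brieussel and Zheng \cite{BZ}, and central extensions with scale-dependent geometry appear in the work of Olshanskii, Osin and Sapir \cite{OOS}. Finite presentability comes from Olshanskii's embedding theorem \cite{Ols}.

\begin{remark}
Theorem~\ref{thm:converse} identifies the largest upper speed compatible with a given lower speed, but does not classify all pairs $(\lv,\uv)$. We also leave open whether $\lv(h)/h$ must be nonincreasing on Cayley graphs with $\ell>0$.
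\end{remark}

\section{Proof of the bounds}\label{sec:bounds}

This section contains the proofs of Theorems~\ref{thm:bounds} and~\ref{thm:structure}. It is convenient to encode paths by words. Let $\Gamma$ be a group with a function $|\cdot|:\Gamma\to\{0,1,\ldots\}$ such that $|e|=0$, $|g^{-1}|=|g|$ and $|gg'|\le|g|+|g'|$. Let $S$ be a finite alphabet whose letters represent elements of norm at most $1$, and let $p$ be a probability measure of full support on $S$. For a word $w=s_1\cdots s_n$ we put $\len(w)=n$ and $p(w)=\prod_i p(s_i)$, and write $|w|$ for the norm of the element that $w$ represents. We call this setting \textbf{symmetric} if $S$ has an involution that preserves $p$ and inverts the represented elements.

Give each non-root vertex of a $\mu$-Galton--Watson tree an independent letter of law $p$. Let $w_x$ be the word read from the root to $x$, and let $M_n$ be the maximum of $|w_x|$ over generation $n$.

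To recover branching random walk on a transitive graph, take $\Gamma=\operatorname{Aut}(G)$ and $|g|=d(o,go)$. For each neighbour $y$ of $o$ choose a letter $s_y$ with $s_yo=y$, let $p$ be uniform, and place the particle $x$ at $w_xo$.

If $G$ is unimodular, this can be done symmetrically. By the mass-transport principle, each orbit of directed edges contains equally many edges leaving and entering $o$. Hence there are a permutation $y\mapsto y'$ of the neighbours of $o$ and automorphisms $s_y$ taking $(y',o)$ to $(o,y)$. Since $s_yo=y$ and $s_y^{-1}o=y'$, we may use the uniform measure on the $2\deg(o)$ letters $s_y^{\pm1}$.

The following definition describes the trajectories that the population is large enough to produce. Let $h\ge0$, and let $W_n\in S^n$ be random words indexed by an infinite set $\cN\subseteq\N$. We say that $(W_n)$ is \textbf{$h$-affordable} if
\[
\bP(W_n\text{ begins with }u)\le e^{h\len(u)+o(n)}p(u)
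\]
uniformly over words $u$ with $\len(u)\le n$. This property is preserved by conditioning on events whose probabilities are bounded away from zero.

\begin{lemma}\label{lem:afford}
Let $\bar\mu=e^h>1$. Suppose that $(W_n)_{n\in\cN}$ is $h$-affordable and that $\bP(|W_n|\ge a_n)$ is bounded away from zero for large $n$. Then $M_n\ge a_n-o(n)$ along $\cN$, almost surely on $\Omega_\infty$.
\end{lemma}

\begin{proof}
Let $\nu$ be the law of $W_n$ given $|W_n|\ge a_n$, and write $\nu[u]$ for the mass of the words beginning with $u$. Fix $\delta>0$. Keep only the first $R$ children of each particle, with $R$ so large that the resulting mean $m$ is at least $e^{h-\delta}$. Summing over the retained particles in generation $n$, set
\[
Z=\sum_x\frac{\nu(w_x)}{m^np(w_x)}.
\]
Then $\bE Z=1$. The expected number of particles with a given word $u\in S^j$ is $m^jp(u)$. For $j<n$, the descendants of one child of such a particle contribute $\nu[u]/(m^{j+1}p(u))$ to $Z$ in expectation. Splitting pairs of particles according to their last common ancestor gives
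\[
\bE Z^2\le\Bigl(1\vee\frac{R^2}{m^2}\Bigr)\sum_{j=0}^n\sum_{u\in S^j}\frac{\nu[u]^2}{m^jp(u)}\le e^{\delta n+o(n)}.
\]
We have $\bP(M_n\ge a_n)\ge\bP(Z>0)\ge1/\bE Z^2$. As $\delta$ was arbitrary, $\bP(M_n\ge a_n)\ge e^{-o(n)}$.

Return to the untruncated process, fix $\delta>0$ again, and put $k=\lceil\delta n\rceil$. By the Seneta--Heyde theorem \cite[Chapter 5]{LP}, almost surely on $\Omega_\infty$ generation $k$ has at least $e^{hk/2}$ particles for all large $k$. Given that it does, the probability that none of them has a descendant $n$ generations later whose last $n$ letters have norm at least $a_n$ is at most $\exp(-e^{hk/2-o(n)})$. This is summable. Thus, almost surely on $\Omega_\infty$, we have $M_n\ge M_{n+k}-k\ge a_n-2k$ for all large $n\in\cN$. Let $\delta\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:centre}
For each $h>0$ there are integers $r_n(h)$ such that $M_n=r_n(h)+o(n)$ almost surely on $\Omega_\infty$ whenever $\bar\mu=e^h$. Moreover, there is an $h$-affordable sequence $(W_n)_{n\ge1}$ with $|W_n|\ge r_n(h)$.
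\end{lemma}

\begin{proof}
Let $c(n,r)$ be the minimum of $\sum_{u\in\Pi}e^{h\len(u)}p(u)$ over sets $\Pi$ that contain a prefix of every $w\in S^n$ with $|w|\ge r$. Then $c(n,0)\ge1$, and $c(n,r)=0$ for $r>n$. Let $r_n(h)$ be the largest $r$ with $c(n,r)\ge n^{-2}$. A union bound gives $\bP(M_n\ge r)\le c(n,r)$, so $M_n\le r_n(h)$ eventually by Borel--Cantelli.

By the max-flow min-cut theorem on the tree of prefixes, there is a measure $\nu$ on $\{w\in S^n:|w|\ge r_n(h)\}$ of total mass at least $n^{-2}$ such that $\nu[u]\le e^{h\len(u)}p(u)$ for all $u$. Normalizing $\nu$ gives the law of $W_n$, and Lemma~\ref{lem:afford} gives the matching lower bound on $M_n$.
\end{proof}

We may therefore define $\lv(h)=\liminf r_n(h)/n$ and $\uv(h)=\limsup r_n(h)/n$. To compare different values of $h$, we let a slowly growing population wait before it imitates a faster one.

\begin{lemma}\label{lem:wait}
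Let $0<h\le h'$ and let $(W_k)_{k\ge1}$ be $h'$-affordable. Put $k=\lfloor nh/h'\rfloor$, and let $U_n$ consist of $n-k$ independent letters of law $p$, independent of $W_k$. Then the words $U_nW_k$ are $h$-affordable.
\end{lemma}

\begin{proof}
A prefix $u$ of length $j\le n-k$ has probability $p(u)$. If $j=n-k+i$ with $0\le i\le k$, its probability is at most $e^{h'i+o(n)}p(u)$, and $i/j\le k/n\le h/h'$.
\end{proof}

The link with $\Lambda(\theta)=\lim\frac1n\log\sum_{w\in S^n}p(w)e^{\theta|w|}$ is the subadditive variational principle \cite{Kae,CFH}. It states that if a real function $\varphi$ on words satisfies $\varphi(uw)\le\varphi(u)+\varphi(w)$, then there is a stationary \emph{ergodic} sequence of letters $(s_i)_{i\in\Z}$, of entropy rate $\mathsf h$, with
\begin{equation}\label{eq:variational}
\mathsf h+\lim_{n\to\infty}\frac1n\bE\varphi(s_1\cdots s_n)=\lim_{n\to\infty}\frac1n\log\sum_{w\in S^n}e^{\varphi(w)}.
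\end{equation}

\begin{lemma}\label{lem:phase}
For every $\theta>0$ there are $h_\theta,\ell_\theta\ge0$ such that $\theta\ell_\theta-h_\theta=\Lambda(\theta)$ and $\lv(h)\ge\ell_\theta$ for all positive $h\ge h_\theta$. In the symmetric case, also $\lv(h)\ge\ell_\theta h/h_\theta$ for $0<h<h_\theta$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:variational} to $\varphi(w)=\theta|w|+\log p(w)$. Put $h_\theta=-\mathsf h-\bE\log p(s_1)\ge0$ and $\ell_\theta=\lim\bE|s_1\cdots s_n|/n$, so that $\theta\ell_\theta-h_\theta=\Lambda(\theta)$. Let $\nu[u]$ be the probability that $s_1s_2\cdots$ begins with $u$. The Shannon--McMillan--Breiman and Birkhoff theorems give
\[
\max_{j\le k}\Bigl(\log\frac{\nu[s_1\cdots s_j]}{p(s_1\cdots s_j)}-h_\theta j\Bigr)=o(k)\qquad\text{almost surely}.
\]
Hence the words $W_k^+=s_1\cdots s_k$ become $h_\theta$-affordable after conditioning on suitable events of probability tending to one. By Kingman's subadditive ergodic theorem, $|W_k^+|/k\to\ell_\theta$ in probability. The first claim follows from Lemma~\ref{lem:afford}.

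In the symmetric case the sequence $(s_{-i}^{-1})$ is also ergodic, with the same entropy rate and the same mean of $\log p$. We may therefore choose the conditioning so that $W_k^-=s_0^{-1}s_{-1}^{-1}\cdots s_{1-k}^{-1}$ is $h_\theta$-affordable as well. Take $k$ and $U_n$ as in Lemma~\ref{lem:wait}, with $h'=h_\theta$. With probability tending to one,
\[
|U_nW_k^-|+|U_nW_k^+|\ge|s_{1-k}\cdots s_k|\ge 2\ell_\theta k-o(n).
\]
So for each large $n$ there is a deterministic sign for which $|U_nW_k^\pm|\ge\ell_\theta k-o(n)$ with probability at least $1/3$. These words are $h$-affordable, and Lemma~\ref{lem:afford} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $v$ be either $\lv$ or $\uv$. It is nondecreasing because $r_n(h)$ is nondecreasing in $h$. Words of independent $p$-distributed letters are $0$-affordable, so $v\ge\ell$. For $h\le h'$ and $t=h/h'$, Lemmas~\ref{lem:afford}--\ref{lem:wait} and the inequality $|U_nW_k|\ge|W_k|-|U_n|$ give
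\[
r_n(h)\ge r_{\lfloor tn\rfloor}(h')-(1-t)\ell n-o(n).
\]
Since $\lfloor tn\rfloor$ takes every large integer value, $v(h)\ge tv(h')-(1-t)\ell$. Equivalently, $(v(h)+\ell)/h$ is nonincreasing. Words spelling geodesics are $(\log\#S)$-affordable, so $v(\log\#S)=1$. It follows that $2v\ge v+\ell>0$ everywhere.

Next, $\bP(M_n\ge an)\le e^{hn-\theta an}\,\bE e^{\theta d(o,X_n)}$, so $\uv\le v^*$ by Borel--Cantelli. By subadditivity,
\[
v^*(0+)=\inf_{\theta>0}\inf_{n\ge1}\frac{\log\bE e^{\theta d(o,X_n)}}{\theta n}=\inf_{n\ge1}\frac{\bE\, d(o,X_n)}n=\ell.
\]
Thus $v(0+)=\ell$ and $v$ is admissible.

Finally, the bound $v\le v^*$ and Lemma~\ref{lem:phase} show that $\sup_{h>0}(\theta v(h)-h)=\Lambda(\theta)$. In other words, $h\mapsto(h+\Lambda(\theta))/\theta$ is the lowest line of slope $1/\theta$ lying above $v$. The least concave majorant of a bounded nonnegative function on $(0,\infty)$ is the infimum of the lines of positive slope lying above it. Hence $\widehat v=v^*$.
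\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Only the upper bounds on $v^*$ remain. Fix $h>0$. For $h'\le h$ we have $\lv(h')\le\lv(h)$. For $h'\ge h$, admissibility gives $\lv(h')\le(\lv(h)+\ell)h'/h\le2\lv(h)h'/h$. Thus $\lv$ lies below the line $h'\mapsto\lv(h)(1+2h'/h)$. So does its least concave majorant $v^*$, whence $v^*(h)\le3\lv(h)$.

If $G$ is unimodular, use a symmetric encoding and take $\theta=h/\lv(h)$. Lemma~\ref{lem:phase} gives $\ell_\theta\le\lv(h)(1+h_\theta/h)$, so $\Lambda(\theta)=\theta\ell_\theta-h_\theta\le h$. Therefore $v^*(h)\le2h/\theta=2\lv(h)$.
\end{proof}

\section{Proof of the converse}\label{sec:converse}

Let $q$ be a finitely supported probability measure on $\R^r$. For a probability measure $\rho$ on its support, write $\bar\rho$ for the mean and $D(\rho\|q)=\sum_y\rho(y)\log(\rho(y)/q(y))$ for the relative entropy. Define
\[
f_q(h)=\max\bigl\{\|\bar\rho\|_\infty: D(\rho\|q)\le h\bigr\}.
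\]
This is the classical speed, in the sup norm, of branching random walk with steps of law $q$. Since relative entropy is convex, $f_q$ is the maximum of $2r$ concave functions, one for each signed coordinate. It is therefore continuous on $(0,\infty)$, but it need not be concave. Theorems~\ref{thm:sharp} and~\ref{thm:converse} will both follow from the next proposition.

\begin{prop}\label{prop:main}
Let $\lambda>0$ and $f=\lambda\vee f_q$. For every $\eps>0$ there are a transitive graph and a constant $K>0$ such that, for all $h>0$,
\begin{align}
K\lv(h)&\le f(h+\eps)+\eps(1+h),\label{eq:A}\\
K\lv(h+\eps)&\ge f(h)-\eps,\label{eq:B}\\
K\uv(h+\eps)&\ge\widehat f(h)-\eps.\label{eq:C}
\end{align}
If $q$ is invariant under $y\mapsto-y$, the graph can be taken to be a Cayley graph of a finitely presented group.
\end{prop}

\subsection{A central element with oscillating distortion}

The two kinds of scales come from the following lemma. Its conclusion does not depend on the choice of word metric.

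\begin{lemma}\label{lem:central}
For every integer $c\ge2$ there are a finitely presented group $H$, a central element $z\in H$ of infinite order, and infinite sets $\cN_-,\cN_+\subseteq\N$ such that
\begin{align}
\max\{|z^N|_H:|N|\le n^{c-1}\}&=o(n)&&\text{as $n\to\infty$ in }\cN_-,\label{eq:cheap}\\
\max\{N:|z^N|_H\le n\}&=o(n^2)&&\text{as $n\to\infty$ in }\cN_+.\label{eq:dear}
\end{align}
\end{lemma}

We use the cyclic case of Olshanskii's theorem \cite{Ols}. Suppose that $\psi:\Z\to\{0,1,\ldots\}$ is computable, even and subadditive, vanishes exactly at $0$, and satisfies $\#\{N:\psi(N)\le n\}\le C^n$ for some $C$. Then there are a finitely presented group $E_0$ and an element $u_0\in E_0$ with $|u_0^N|\asymp\psi(N)$. This element need not be central, and the work lies in obtaining a central one that still satisfies \eqref{eq:dear}.

\begin{proof}[Proof of Lemma~\ref{lem:central}]
Let $t_1=2$ and $t_{i+1}=2^{t_i}$. Put $\psi(0)=0$ and
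\[
\psi(N)=\Bigl\lceil\min_{i\ge1}\bigl(t_i+|N|t_i^{1-c}\bigr)\Bigr\rceil\qquad\text{for }N\ne0.
\]
This function is computable. It is subadditive, as one sees by using the larger of the two minimizing indices. Directly from the definition,
\begin{equation}\label{eq:psi}
\psi(N)\ge|N|^{1/c},\qquad
|N|\le t_i^c\ \Rightarrow\ \psi(N)\le2t_i,\qquad
\psi(N)<t_{i+1}\ \Rightarrow\ |N|\le t_i^{c-1}\psi(N).
\end{equation}
The first inequality gives the growth condition, so we obtain $E_0$ and $u_0$.

Let $U$ be the finitely presented group of upper unitriangular integer matrices of size $c+1$, and let $\zeta$ be the elementary matrix that generates its centre. It is standard that $|\zeta^N|_U\asymp|N|^{1/c}$; see \cite[Chapter 14]{DK}. Set $E=E_0\times U$ and $u=(u_0,\zeta)$, so that $|u^N|_E\asymp\psi(N)$. Let $(E',u')$ be a second copy of $(E,u)$, and define $H$ to be the quotient of $E*E'$ in which
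\[
z=u(u')^{-1}
\]
is made central. Then $H$ is finitely presented. We generate it by a finite symmetric generating set of $E$ together with its copy in $E'$. Since $z^N=u^N(u')^{-N}$, we have $|z^N|_H=O(\psi(N))$. By \eqref{eq:psi}, this proves \eqref{eq:cheap} for $\cN_-=\{\lfloor t_i^{c/(c-1)}\rfloor:i\ge1\}$.

Let $\alpha:H\to U$ be the homomorphism that is the projection on $E$ and is trivial on $E'$. It is well defined because $\alpha(z)=\zeta$ is central, and it shows that $z$ has infinite order. Let $\beta:H\to E$ be the homomorphism identifying the two copies, so that $\beta(z)=e$.

The quotient $H/\langle z\rangle$ is the amalgam $E*_{u=u'}E'$. Call a word \emph{balanced} if its image in this amalgam lies in $\langle u\rangle$. A balanced word $W$ represents some $u^jz^N$ in $H$, so there are integers $a(W)$ and $b(W)$ with $\alpha(W)=\zeta^{a(W)}$ and $\beta(W)=u^{b(W)}$. We claim that every nonempty balanced word has the form
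\begin{equation}\label{eq:decomp}
W=s_1W_1s_2W_2\cdots s_lW_l,\qquad l\ge1,
\end{equation}
where the letters $s_1,\ldots,s_l$ come from the same factor and the $W_j$ are balanced, possibly empty.

To prove this, suppose by symmetry that the first letter comes from $E$. Let $g_0,g_1,\ldots$ be the images of the prefixes of $W$ in the amalgam. Mark the $t$th letter if it comes from $E$ and $g_{t-1}\in E$. In the Bass--Serre tree \cite{Serre}, the edge $g\langle u\rangle$ joins the vertices $gE$ and $gE'$. If the $t$th letter is unmarked, the edges $g_{t-1}\langle u\rangle$ and $g_t\langle u\rangle$ share a vertex other than $E$, and so lie in the same branch at $E$. A maximal run of unmarked letters starts and ends at edges incident to $E$. Each branch contains only one such edge, so the run is balanced. Taking the $s_j$ to be the marked letters proves \eqref{eq:decomp}.

Now let $n=\lfloor\sqrt{t_{i+1}}\rfloor$ with $i$ large; these values form $\cN_+$. If $W$ is balanced and $\len(W)\le n$, then $\psi(b(W))=O(\len(W))$, which is less than $t_{i+1}$. By \eqref{eq:psi},
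\[
|b(W)|\le\kappa\len(W),\qquad\text{where }\kappa=O(t_i^{c-1})=O((\log n)^{c-1}).
\]
Decompose such a word as in \eqref{eq:decomp}. Since $\zeta$ is central,
\[
\alpha(s_1\cdots s_l)=\zeta^\delta,\qquad\text{where }\delta=a(W)-\sum_ja(W_j).
\]
In particular $|\delta|=O(l^c)$. If the $s_j$ come from $E'$, then $\delta=0$. If they come from $E$, then $\alpha$ agrees on them with the $U$-component of $\beta$. In that case $\delta=b(W)-\sum_jb(W_j)$, so $|\delta|\le2\kappa n$. Taking a weighted geometric mean of the two bounds gives $|\delta|\le Cl(\kappa n)^{1-1/c}$, with $C$ independent of $n$ and $W$. By induction on the length,
\[
|a(W)|\le C(\kappa n)^{1-1/c}\len(W)
\]
for every balanced word of length at most $n$. A word representing $z^N$ is balanced and has $a(W)=N$. Thus $|z^N|_H\le n$ implies $|N|\le C\kappa n^{2-1/c}$, which proves \eqref{eq:dear}.
\end{proof}

\subsection{The group}

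We now fix the data of Proposition~\ref{prop:main}. Moving $\lambda$ and the atoms of $q$ slightly changes $f$ and $\widehat f$ by a uniformly small amount, so we may assume that they are rational, keeping the symmetry of $q$ if it has it. Multiplying them by a common constant only affects $K$ and $\eps$. We may therefore assume that $\lambda=1/L$ for an integer $L\ge1$ and that $q$ is supported on $[-1,1]^r\cap M^{-1}\Z^r$ for an integer $M$. Equivalently, we regard $q$ as a measure on the box
\[
B=\{y\in\Z^r:\|y\|\le1\},\qquad \|y\|=\|y\|_\infty/M,
\]
and use this norm in the definition of $f_q$. We write $\|\cdot\|_*$ for the dual norm. With this normalization we shall prove the proposition with $K=1$.

Choose $\eta,\gamma\in(0,1)$ and an integer $k\ge2$ such that
\begin{equation}\label{eq:params}
\eta\le e^{-8/\eps}\qquad\text{and}\qquad\frac{(1+\gamma)k}{(1-\eta)(k-1)}\le e^\eps.
\end{equation}
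By the Weierstrass theorem, for each $t\in[0,1]$ there is a polynomial $\phi$ with
\begin{equation}\label{eq:phi}
0\le\phi\le1\ \text{ on }[-2L,2L],\qquad\int_0^1\bigl|\phi(2\gamma u)-\mathbf 1(u\le t)\bigr|\,du<\frac\eps4.
\end{equation}
The same polynomial works for all nearby $t$. By compactness, the degrees can be bounded by some $d\ge1$ that does not depend on $t$. Let $H$, $z$ and $\cN_\pm$ be given by Lemma~\ref{lem:central} with $c=d+3$. For $y\in\Z^r$, write $z^y=(z^{y_1},\ldots,z^{y_r})\in H^r$.

Let $F$ be the free group on $a_1,\ldots,a_k$, let $A=\{a_1^{\pm1},\ldots,a_k^{\pm1}\}$, and let $x:F\to\Z$ be the homomorphism with $x(a_i)=1$. Consider the module
\[
V=\bigl(\Z[\tau,\tau^{-1}]/((\tau-1)^{d+1})\bigr)^r\cong\Z^{r(d+1)}.
\]
One should think of $\tau^iy$ as the increment $y\in\Z^r$ deposited at height $i$. An element of $V$ then records the moments of order at most $d$ of a collection of deposits. When $v\in V$ is regarded as a group element, we write it as $b^v$. Let $g\in F$ act on $V$ by multiplication by $\tau^{x(g)}$, and let $\Gamma$ be the quotient of $(V\rtimes F)*H^r$ by the relations
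\[
[H^r,V]=\{e\},\qquad z^y=b^{(\tau-1)y}\quad(y\in\Z^r).
\]
It suffices to impose these on generators, so $\Gamma$ is finitely presented.

There is a homomorphism $\Gamma\to F$ killing $V$ and $H^r$, through which we extend the \emph{height} $x$ to $\Gamma$. There is also a homomorphism $\pi:\Gamma\to\Z^r$ that kills $F$ and $H^r$ and evaluates elements of $V$ at $\tau=1$. The relations give
\begin{equation}\label{eq:conj}
gb^vg^{-1}=b^{\tau^{x(g)}v}\qquad\text{for all }g\in\Gamma,\ v\in V.
\end{equation}

Let $T$ be the union of the copies, in the $r$ factors of $H^r$, of a finite symmetric generating set of $H$. We equip $\Gamma$ with the word norm $|\cdot|$ of the symmetric generating set
\[
S=\bigl\{gb^yg':\ g,g'\in F,\ |g|_F,|g'|_F\le L,\ y\in B\bigr\}\cup T.
\]
Note that $e\in S$, and that $|x(s)|\le2L$ and $\|\pi(s)\|\le1$ for $s\in S$. The letters $ab^ya$ with $a\in A$ and $y\in B$ are called \textbf{basic}. They are distinct, as their images in $F\times\Z^r$ show. For every other element of $S$ we fix one expression of the displayed form.

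At scales in $\cN_-$, the heights at which deposits were made hardly matter.

\begin{lemma}\label{lem:slow}
As $n\to\infty$ in $\cN_-$, uniformly over $0\le J\le n$ and words $w\in S^n$ with at most $J$ non-basic letters,
\[
|w|\le\bigl(\lambda n\vee\|\pi(w)\|\bigr)+2J+o(n).
\]
\end{lemma}

\begin{proof}
Let $w_0$ be obtained from $w$ by erasing all the factors $b^y$. By \eqref{eq:conj}, $w=b^vw_0$, where $v=\sum_j\tau^{i_j}y_j$ with $|i_j|\le2Ln$, $y_j\in B$ and $\sum_jy_j=\pi(w)$.

After the erasure, the basic letters form at most $J+1$ runs, which are elements of $F$ of total length at most $2n$. Cut the runs into pieces of length at most $2L$, adding trivial pieces if necessary. This expresses $w_0$ as a product of at most $J$ letters and exactly
\[
m=\bigl\lceil\lambda n\vee\|\pi(w)\|\bigr\rceil+J+1=O(n)
\]
pieces. Since $B$ is a box, $\pi(w)$ is a sum of $m$ elements of $B$. Insert the corresponding factors $b^y$ in the middles of the $m$ pieces. We obtain a word $w'$ in $S$ with at most $m+J$ letters and with $w'=b^{v'}w_0$.

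The deposits in $w$ and $w'$ have the same total. Hence $v-v'$ is a sum of $O(n)$ terms $(\tau^i-1)y$ with $|i|=O(n)$ and $y\in B$. Modulo $(\tau-1)^{d+1}$ we have $\tau^i-1=\sum_{j=1}^d\binom ij(\tau-1)^j$ for every $i\in\Z$. It follows that
\[
v-v'=\sum_{j=0}^{d-1}\tau^j(\tau-1)N_j\qquad\text{with }N_j\in\Z^r,\ \|N_j\|_\infty=O(n^{d+1}).
\]
Thus $b^{v-v'}=\prod_{j<d}a_1^jz^{N_j}a_1^{-j}$, which has norm $o(n)$ by \eqref{eq:cheap}. Since $w=b^{v-v'}w'$, the lemma follows.
\end{proof}

At scales in $\cN_+$ the heights cannot be ignored, and we may measure different parts of a trajectory with different linear functionals. For $\xi,y\in\R^r$ put
\[
\Phi(\xi,y)=\xi\cdot y+\lambda(1-\|\xi\|_*),\qquad\text{so that}\qquad\max_{\|\xi\|_*\le1}\Phi(\xi,y)=\lambda\vee\|y\|.
\]

\begin{lemma}\label{lem:fast}
Fix a polynomial $P:\R\to\R^r$ of degree at most $d$ with $\|P\|_*\le1$ on $[-2L,2L]$. Let $w=s_1\cdots s_n$ consist of basic letters $s_j=g_jb^{y_j}g_j$ with $g_{j+1}\ne g_j^{-1}$, and put $x_j=x(s_1\cdots s_j)$. As $n\to\infty$ in $\cN_+$, uniformly over such words,
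\[
|w|\ge\sum_{j=1}^n\Phi\bigl(P(x_j/n),y_j\bigr)-o(n).
\]
\end{lemma}

\begin{proof}
Let $w'=s_1'\cdots s_m'$ be a shortest word in $S$ representing the same element, so that $m=|w|\le n$. Put $x_t'=x(s_1'\cdots s_t')$ and $y_t'=\pi(s_t')$. Then $|x_t'|\le2Ln$.

We first compare the deposits of the two words. Consider the group
\[
\widetilde\Gamma=\Bigl(V\times\bigoplus_{i\in\Z}H^r\Bigr)\rtimes F,
\]
where $g\in F$ multiplies $V$ by $\tau^{x(g)}$ and moves the $i$th summand to the $(i+x(g))$th. The elements
\[
\Bigl(-\sum_i(\tau^{i+1}-\tau^i)N_i,\ (z^{N_i})_{i\in\Z}\Bigr),\qquad (N_i)\in\bigoplus_{i\in\Z}\Z^r,
\]
form a subgroup $Z$. It is central in the bracketed factor and invariant under $F$, and is therefore normal. Sending $H^r$ to the summand with index $0$ defines a homomorphism $\Gamma\to\widetilde\Gamma/Z$.

Evaluate $w$ and $w'$ letter by letter in $\widetilde\Gamma$. The results agree modulo $Z$. For $w$, every $H^r$-coordinate is trivial. For $w'$, the $i$th coordinate is the ordered product of the letters from $T$ that are read at height $i$. This product must therefore equal $z^{N_i}$ for some $N_i\in\Z^r$, and
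\begin{equation}\label{eq:balance}
\sum_{j=1}^n\tau^{i_j}y_j=\sum_{t=1}^m\tau^{i_t'}y_t'+\sum_{|i|\le2Ln}(\tau^{i+1}-\tau^i)N_i\qquad\text{in }V,
\end{equation}
where $|i_j-x_j|\le L$ and $|i_t'-x_t'|\le L$. At most $n$ letters from $T$ occur in $w'$. Concatenating the words for all coordinates of all the $z^{N_i}$, inverted where necessary, shows that the power of $z$ with exponent $\sum_i\|N_i\|_1$ has length at most $n$ in $H$. By \eqref{eq:dear}, $\sum_i\|N_i\|_1=o(n^2)$.

The finite differences of $P$ of order $d+1$ vanish, so $\tau^iy\mapsto P(i/n)\cdot y$ defines an additive map $V\to\R$. Changing $i$ by $O(1)$ changes $P(i/n)$ by $O(1/n)$ in the relevant range. Applying this map to \eqref{eq:balance} gives
\begin{equation}\label{eq:first}
\sum_{j=1}^nP(x_j/n)\cdot y_j=\sum_{t=1}^mP(x_t'/n)\cdot y_t'+o(n)\le\sum_{t=1}^m\|P(x_t'/n)\|_*+o(n).
\end{equation}

Next we compare the images of the two words in the Cayley tree of $F$. The image of $w$ is a geodesic with $2n$ edges, two for each index $j$. Each of these edges is crossed by the image of some letter $s_t'$, and then $x_t'=x_j+O(1)$. One letter crosses at most $2L$ edges. Since $1-\|P\|_*\ge0$ on $[-2L,2L]$, it follows that
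\begin{equation}\label{eq:second}
\frac1L\sum_{j=1}^n\bigl(1-\|P(x_j/n)\|_*\bigr)\le\sum_{t=1}^m\bigl(1-\|P(x_t'/n)\|_*\bigr)+O(1).
\end{equation}
Adding \eqref{eq:first} and \eqref{eq:second} proves the lemma.
\end{proof}

\subsection{The graph}

Let $p_0$ be the law of the basic letter $ab^Ya$, where $a$ is uniform on $A$ and $Y$ is independent with law $q$. We need simple random walk to imitate $p_0$. Unequal step probabilities will be produced by a finite cyclic factor, and asymmetry by a tree with a distinguished end.

\begin{lemma}\label{lem:graph}
There is a transitive graph $G$ whose simple random walk $(X_n)$ projects to a random walk $s_1\cdots s_n$ on $\Gamma$, with step law $p$ of support $S$, and has the following properties.
\begin{enumerate}
\item The steps can be labelled regular or exceptional so that the labelled steps are i.i.d., a step is exceptional with probability $\eta$, and a regular step has law $p_0$. In particular $p\ge(1-\eta)p_0$.
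\item If $J$ of the first $n$ steps are exceptional, then
\[
|s_1\cdots s_n|\le d(o,X_n)\le\bigl(|s_1\cdots s_n|\vee(\lambda n+J)\bigr)+O(1).
\]
\end{enumerate}
If $q$ is symmetric, $G$ can be taken to be a Cayley graph of $\Gamma\times\Z/Q\Z$ for some $Q$.
\end{lemma}

\begin{proof}
We first define a graph $G_0$ with a loop at each vertex and with symmetric positive integer edge weights $\omega$. Let $C$ be large. If $q$ is symmetric then so is $p_0$. In this case $G_0$ has vertex set $\Gamma$, and $g$ is joined to $gs$ with weight $1+\lfloor Cp_0(s)\rfloor$ for each $s\in S$. As $C\to\infty$, the step law of the weighted random walk tends to $p_0$.

In general, let $\mathbb T$ be the tree in which every vertex has one parent and $\Delta$ children, where $\Delta/(\Delta+1)>1-\eta$. Let $G_0$ have vertex set $\Gamma\times\mathbb T$, and join $(g,t)$ to $(gs,t')$ whenever $s\in S$ and $d_{\mathbb T}(t,t')\le L$. If $t'$ is a child of $t$, this edge has weight $1+\lfloor Cp_0(s)\rfloor$, in both directions. All remaining edges have weight $1$. Left translations of $\Gamma$ and parent-preserving automorphisms of $\mathbb T$ preserve the weights and together act transitively. As $C\to\infty$, the probability that the weighted walk moves to a child with $\Gamma$-increment $s$ tends to $p_0(s)\Delta/(\Delta+1)$. The distance from $(e,t_0)$ to $(g,t)$ is $|g|\vee\lceil d_{\mathbb T}(t_0,t)/L\rceil$.

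In either case, for large $C$ we obtain the labels in the first item by independent thinning. In the second case we arrange that regular steps move to a child. The tree coordinate then moves a distance at most $n+LJ$ in $n$ steps, so the second item holds in $G_0$.

It remains to remove the weights. Take $Q>2\max\omega$, and let $G$ have vertex set $G_0\times\Z/Q\Z$. Join $(u,i)$ to $(u',i')$ if $u,u'$ are adjacent in $G_0$ and $i'-i\in\{\pm1,\ldots,\pm\omega(u,u')\}$. This is a simple transitive graph, and its simple random walk projects to the weighted walk on $G_0$. Because of the loops, distances in $G$ exceed those in $G_0$ by at most $Q$. In the symmetric case $G$ is a Cayley graph of $\Gamma\times\Z/Q\Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $G$ be the graph of Lemma~\ref{lem:graph}, and fix $h>0$.

We begin with \eqref{eq:A}. We can couple the walk with independent variables $Y_j$ of law $q$ so that $\pi(s_j)=Y_j$ at every regular step. Then $\|\pi(s_1\cdots s_n)\|\le\|\sum_{j\le n}Y_j\|+2J$. Lemmas~\ref{lem:slow} and~\ref{lem:graph} give, for $n\in\cN_-$,
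\[
d(o,X_n)\le\Bigl(\lambda n\vee\Bigl\|\sum_{j\le n}Y_j\Bigr\|\Bigr)+4J+o(n).
\]
The empirical measure of $Y_1,\ldots,Y_n$ takes polynomially many values, and takes the value $\rho$ with probability at most $e^{-nD(\rho\|q)}$. Hence
\[
\bP\Bigl(\Bigl\|\sum_{j\le n}Y_j\Bigr\|>nf_q(h+\eps)\Bigr)\le e^{-(h+\eps)n+o(n)}.
\]
By \eqref{eq:params},
\[
\bP\bigl(4J\ge\eps(1+h)n\bigr)\le2^n\eta^{\eps(1+h)n/4}\le e^{-(1+h)n}.
\]
Both bounds remain summable after multiplication by the expected population size $e^{hn}$. Thus, almost surely on $\Omega_\infty$, we have $M_n\le(f(h+\eps)+\eps(1+h))n+o(n)$ along $\cN_-$. This proves \eqref{eq:A}.

For the lower bounds it suffices to consider the projected branching random walk on $\Gamma$, to which Lemma~\ref{lem:afford} applies. Take $h_1\le h\le h_2$ and $t$ as in \eqref{eq:hull}. For $i=1,2$ choose $\rho_i$ with $D(\rho_i\|q)\le h_i$ and $\|\bar\rho_i\|=f_q(h_i)$. Define a random word $W_n$ with letters $g_jb^{y_j}g_j$ as follows. The $y_j$ are independent, with law $\rho_1$ for $j\le tn$ and law $\rho_2$ afterwards. Independently, $g_j=a_{i_j}^{\sigma_j}$, where the $\sigma_j$ are independent signs of mean $\gamma$, the index $i_1$ is uniform, and $i_{j+1}$ is uniform among the indices other than $i_j$.

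We have $p(ab^ya)\ge(1-\eta)q(y)/(2k)$. By \eqref{eq:params}, the conditional probability of each letter of $W_n$, divided by its $p$-probability, is at most $e^\eps\rho_i(y_j)/q(y_j)$ for the appropriate $i$. By the law of large numbers, with probability tending to one the sum of the logarithms of the first $j$ of these ratios is at most
\[
\eps j+h_1(j\wedge tn)+h_2(j-tn)^++o(n)\le(h+\eps)j+o(n),
\]
uniformly in $j\le n$. The last inequality uses $h_1\le h_2$. After conditioning on these events, $(W_n)$ is therefore $(h+\eps)$-affordable.

First take $h_1=h_2=h$ and $\rho_1=\rho_2$. The image of $W_n$ in $F$ has length $2n$, so $|W_n|\ge\lambda n$. Also $|W_n|\ge\|\pi(W_n)\|$, and $\|\pi(W_n)\|/n\to f_q(h)$ in probability. Lemma~\ref{lem:afford} gives \eqref{eq:B}.

For general $h_1,h_2$, choose $\xi_i$ with $\|\xi_i\|_*\le1$ and $\Phi(\xi_i,\bar\rho_i)=f(h_i)$. Let $P=\phi\xi_1+(1-\phi)\xi_2$, with $\phi$ as in \eqref{eq:phi}. The heights along $W_n$ satisfy $\max_{j\le n}|x_j-2\gamma j|=o(n)$ in probability. Since $\Phi$ is affine in its second argument and the $y_j$ are independent and bounded,
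\[
\frac1n\sum_{j=1}^n\Phi\bigl(P(x_j/n),y_j\bigr)\longrightarrow
\int_0^t\Phi\bigl(P(2\gamma u),\bar\rho_1\bigr)\,du+\int_t^1\Phi\bigl(P(2\gamma u),\bar\rho_2\bigr)\,du
\]
in probability. The functions $\Phi(\cdot,\bar\rho_i)$ are $2$-Lipschitz for $\|\cdot\|_*$, and $\|\xi_1-\xi_2\|_*\le2$. By \eqref{eq:phi}, the limit is at least $tf(h_1)+(1-t)f(h_2)-\eps$. Lemma~\ref{lem:fast} and Lemma~\ref{lem:afford}, applied along $\cN_+$, now give
\[
\uv(h+\eps)\ge tf(h_1)+(1-t)f(h_2)-\eps.
\]
Taking the supremum in \eqref{eq:hull} proves \eqref{eq:C}.
\end{proof}

\subsection{Admissible functions}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Admissibility is preserved by rescaling either axis. Suppose that admissible functions $f_j$ converge pointwise to $f:(0,\infty)\to(0,\infty)$. Then $f$ is nondecreasing, and along a subsequence $f_j(0+)$ converges to some $\ell'\le f(0+)$. The function $(f(h)+\ell')/h$ is nonincreasing, and hence so is $(f(h)+f(0+))/h$. Together with Theorem~\ref{thm:structure}, this proves that admissibility is necessary.

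For the converse, call a continuous nondecreasing function $f$ with finite $\widehat f$ \emph{attainable} if both convergences in the theorem hold for some $G_j$, $K_j$ and $C_j$. Pointwise convergence of monotone functions to a continuous limit is locally uniform. A diagonal argument therefore shows that such an $f$ is attainable whenever there are attainable $f_j$ with $f_j\to f$ and $\widehat f_j\to\widehat f$ pointwise. By \eqref{eq:hull}, the second condition is automatic if $f_j\to f$ uniformly or if $f_j\uparrow f$.

In the setting of Proposition~\ref{prop:main}, Theorem~\ref{thm:structure} and \eqref{eq:A} give $K\uv(h)\le\widehat f(h+\eps)+\eps(1+h)$, because the right side is concave in $h$. Letting $\eps\downarrow0$ shows that $\lambda\vee f_q$ is attainable. Letting $\lambda\downarrow0$ shows that $f_q$ is attainable, and so is $h\mapsto f_q(Ch)$ for each $C>0$.

Now let $f$ be admissible, put $\ell_0=f(0+)$, and fix $h_1,\ldots,h_r>0$. Writing $e_i$ for the standard basis of $\R^r$, set
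\[
y_0=-\ell_0(1,\ldots,1),\qquad y_i=y_0+(f(h_i)+\ell_0)e_i\quad(1\le i\le r).
\]
For large $C$, let $q$ give mass $e^{-Ch_i}$ to $y_i$ for $i\ge1$, and the remaining mass to $y_0$. Uniformly in $\rho$, we have $D(\rho\|q)=C\sum_{i\ge1}\rho(y_i)h_i+O(1)$ as $C\to\infty$. For $h\ge0$ define
\begin{align*}
g(h)&=\max\Bigl\{\|\bar\rho\|_\infty:\sum_{i\ge1}\rho(y_i)h_i\le h\Bigr\}\\
&=\ell_0\vee\max_{1\le i\le r}\Bigl[(f(h_i)+\ell_0)\Bigl(1\wedge\frac h{h_i}\Bigr)-\ell_0\Bigr].
\end{align*}
Then $f_q(Ch)\le g(h+O(1/C))$, and $f_q(Ch)\ge g(h-O(1/C))$ whenever the last argument is nonnegative. For the remaining values of $h$ we have $f_q(Ch)\ge\|\bar q\|_\infty$, which tends to $g(0)$. Since $g$ is Lipschitz, $f_q(C\,\cdot)\to g$ uniformly, and $g$ is attainable.

Admissibility of $f$ gives $g\le f$, with equality at each $h_i$. As $\{h_1,\ldots,h_r\}$ increases to a dense subset of $(0,\infty)$, we therefore have $g\uparrow f$. Hence $f$ is attainable.

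If $f(h)/h$ is nonincreasing, use instead the symmetric measure that gives mass $e^{-Ch_i}$ to each of $\pm f(h_i)e_i$ and the remaining mass to $0$. The same argument applies with $g(h)=\max_if(h_i)(1\wedge h/h_i)$, and all the graphs involved are Cayley graphs of finitely presented groups.
\end{proof}

\section{Examples}

We finish with two examples that prove Theorem~\ref{thm:sharp}. They apply Proposition~\ref{prop:main} directly, so the mean is not rescaled. Fix $h_0>0$. Letting $\eps\downarrow0$ in \eqref{eq:A} and \eqref{eq:C}, and using continuity, gives
\begin{equation}\label{eq:ratio}
\sup_G\frac{\uv_G(h_0)}{\lv_G(h_0)}\ge\frac{\widehat f(h_0)}{f(h_0)}\qquad\text{for }f=\lambda\vee f_q.
\end{equation}
The supremum is over transitive graphs, and may be restricted to Cayley graphs of finitely presented groups when $q$ is symmetric. By \eqref{eq:hull}, pointwise convergence $f_j\to f$ implies $\liminf\widehat f_j\ge\widehat f$. Thus \eqref{eq:ratio} also holds for positive pointwise limits of such functions.

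\begin{example}[The constant $3$]
Take a walk on $\R$ that drifts to the left and makes rare long jumps to the right:
\[
q(-1)=1-e^{-C},\qquad q(2C/h_0)=e^{-C},\qquad\lambda=1.
\]
If $\rho$ gives mass $u$ to the long jump, then as $C\to\infty$
\[
D(\rho\|q)=Cu+u\log u+(1-u)\log(1-u)+o(1).
\]
The constraint $D(\rho\|q)\le h$ forces $u=O(1/C)$, so the allowed values of $Cu$ form an interval converging to $[0,h]$. Since $\bar\rho=2Cu/h_0-1+o(1)$, the functions $\lambda\vee f_q$ converge pointwise to
\[
f(h)=1\vee(2h/h_0-1),\qquad\text{for which}\qquad\widehat f(h)=1+2h/h_0.
\]
At $h_0$ the ratio is $3$, proving the first part of Theorem~\ref{thm:sharp}. The extremal trajectory drifts a distance $n$ to the left and then jumps a distance $2n$ to the right. Its endpoint is at distance $n$ from the origin, and its length is $3n$.
\end{example}

\begin{example}[The constant $2$]
Take the symmetric measure
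\[
q(0)=1-2e^{-C},\qquad q(\pm C/h_0)=e^{-C},\qquad\lambda=1.
\]
The same calculation shows that the largest allowed total mass of the two jumps is $(h+o(1))/C$, and that this mass can be placed on one of them. Hence $\lambda\vee f_q$ converges pointwise to
\[
f(h)=1\vee(h/h_0),\qquad\text{for which}\qquad\widehat f(h)=1+h/h_0.
\]
At $h_0$ the ratio is $2$, proving the second part of Theorem~\ref{thm:sharp}. Here the extremal trajectory first travels through the free group and then makes all its deposits near the far end. At scales in $\cN_-$ a word can do both tasks simultaneously and move the deposits afterwards at negligible cost. At scales in $\cN_+$ it must do them essentially one after the other.
\end{example}

\end{document}
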